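\documentclass[12pt]{article}
\title{O-minimal quotients from one cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Johnson proved that in a dense o-minimal structure, the quotient of a
definable set by a definable equivalence relation $E$ becomes a
Hausdorff, locally Euclidean definable topological space after a set
of lower dimension is removed.  We give a short proof, in which both
the set to be removed and the charts are read off from a single cell
decomposition of the closure of $E$.  It uses no elementary
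extensions, generic points, independence relations, or definable
compactness.  We also recover Johnson's tameness theorem for
interpretable sets, and remove the hypothesis of local Euclideanity
from its continuity statement.
\end{abstract}

\section{Introduction}
Let $E$ be a definable equivalence relation on a definable set $X$ in
an o-minimal structure.  The interpretable set $X/E$ carries a
quotient topology, which need not even be Hausdorff: gluing two lines
everywhere except at the origin gives an example.  In this example the
trouble is confined to two points, which suggests the following
question.
\begin{question}\label{q1}
  Does $X/E$ always become a well-behaved space after a set of lower
  dimension is removed from $X$?
\end{question}
One cannot hope to settle this by identifying $X/E$ with a definable
set.  Eleftheriou, Peterzil, and Ramakrishnan \cite{epr} showed that
such an identification exists for interpretable groups, but Johnson
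\cite[\S2]{johnson} constructed a quotient for which none exists, over
any parameters.  (That example plays no further role here.)
Nevertheless, Johnson answered Question~\ref{q1} positively in
\cite[Theorem~1.3]{johnson}.  An earlier version of the result appears
in \cite[Theorem~3.2]{pathological}, and the argument is adapted to
$p$-adically closed fields in \cite[\S4]{padic}.

The proof in \cite{johnson} takes place in a saturated elementary
extension.  It shrinks $X$ three times, to make the quotient map open,
the quotient Hausdorff, and the quotient locally Euclidean.  Each step
is carried out at generic points, using ranks of imaginaries and
thorn-independence, and is then spread out by logical compactness.
The last step also needs a theory of definably compact spaces, to show
that the charts have continuous inverses.

In \S\ref{sec:main} we give a direct proof.  We take a cell
decomposition adapted to $E$ and its frontier $\partial E$, and use
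the fact that \emph{a cell projects openly onto its base}.  For the
cells in $E$, this makes the quotient map open.  For the cells in
$\partial E$, it produces the open sets that separate points.  Finally,
where $E$ coincides with one cell, the parametrization of that cell
supplies a chart together with its continuous inverse.  The only
inputs are the standard facts about cells and frontiers listed in
Fact~\ref{cells}.  In \S\ref{sec:tame} we apply the same method to
definable maps between interpretable sets.

Several ideas are borrowed.  From \cite{johnson} we keep the strategy
of first making the quotient map open, and of obtaining charts by
freezing some coordinates; related charts occur in \cite[\S8]{epr}.
Using transversal slices as charts is classical, as in the proof of
Godement's criterion for quotient manifolds
\cite[Part~II, Ch.~III, \S12]{serre}.  The two preliminary lemmas are
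of a standard kind.  In particular, Lemma~\ref{open} is a form of the
generic lower semicontinuity of tame set-valued maps; compare
\cite{dp}.

\subsection{Notation and conventions}
Throughout, $M$ is an o-minimal expansion of a dense linear order
without endpoints.  No group structure is assumed, and parameters are
allowed in all definitions.  A ``definable set'' lies in some $M^n$
and has the subspace topology.  An ``interpretable set'' is the
quotient of a definable set by a definable equivalence relation.  For
subsets of interpretable sets and maps between them, ``definable''
refers to $M^{\mathrm{eq}}$.

We write $\overline{A}$ for the closure of $A$ and $\partial A =
\overline{A} \setminus A$ for its frontier, and we set $\dim \emptyset
= -\infty$.  The letter $p$ always denotes the projection $M^n \times
M^m \to M^n$.  If $y \in M^m$ and $I \subseteq \{1,\ldots,m\}$, then
$y_I \in M^I$ is the corresponding subtuple; $M^\emptyset$ is a point.
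For $U \subseteq X$, we abbreviate $U/(E \restriction U)$ to $U/E$.

A topology is \emph{definable} if it has a basis that is a definable
family.  A space is \emph{Euclidean} at a point if some open
neighborhood of the point is definably homeomorphic to an open subset
of some $M^d$, and \emph{locally Euclidean} if it is Euclidean at all
of its points.  An \emph{open embedding} is a homeomorphism onto an
open subset.

\subsection{Statement of results}
The main result is \cite[Theorem~1.3]{johnson}, with the small
addition that $X'$ is dense.
\begin{theorem}\label{main}
  Let $E$ be a definable equivalence relation on a definable set $X
  \subseteq M^k$.  There is a definable $X' \subseteq X$ with the
  following properties.
  \begin{enumerate}
  \item\label{c1} $X'$ is open and dense in $X$.
  \item\label{c2} The set $X_0 = X \setminus X'$ is empty or satisfies
    $\dim X_0 < \dim X$.
  \item\label{c3} With the quotient topology, $X'/E$ is a definable,
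    Hausdorff, locally Euclidean space.
  \item\label{c4} For every open $X'' \subseteq X'$, definable or not,
    the natural map of quotient spaces $X''/E \to X'/E$ is an open
    embedding.
  \end{enumerate}
\end{theorem}

\begin{definition}[\cite{johnson}]
  A topology on an interpretable set $Y$ is \emph{admissible} if it is
  Hausdorff and some definable set $X$ admits a definable, continuous,
  open surjection $X \to Y$.
\end{definition}
The second result is \cite[Theorem~1.5]{johnson}, in which parts
(\ref{t3}) and (\ref{t4}) are stated for locally Euclidean spaces.
Part (\ref{t4}) below answers the half of a question at the end of
\cite{johnson} that concerns continuity.
\begin{theorem}\label{tame}
  ~
  \begin{enumerate}
  \item\label{t1} Each interpretable set has a topology that is
    admissible and locally Euclidean.
  \item\label{t2} Every admissible topology is definable.
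  \item\label{t3} Let $D \neq \emptyset$ be a definable subset of an
    admissible space $Y$.
    \begin{enumerate}
    \item The number of definably connected components of $D$ is
      finite.
    \item If $Y$ is locally Euclidean, then $\dim \partial D < \dim D$.
    \item Some $q \in D$ satisfies $\dim(N \cap D) = \dim D$ for all
      definable neighborhoods $N$ of $q$.
    \end{enumerate}
  \item\label{t4} A definable map $g : Y \to Y'$ between admissible
    spaces is continuous on a dense open set.  Moreover, $Y$ has a
    finite partition into locally closed definable sets such that the
    restriction of $g$ to each is continuous.
  \end{enumerate}
\end{theorem}

\section{Quotient topologies from cells}\label{sec:main}
\subsection{Cells and open projections}
Recall that a cell is built one coordinate at a time.  At each stage,
either the new coordinate is a continuous definable function of the
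preceding ones, or it ranges over an open interval whose endpoints are
such functions or $\pm\infty$.  In the second case we call the
coordinate \emph{free}.

\begin{fact}[{\cite[Ch.~3, (2.11) and (2.7); Ch.~4, (1.8)]{vdd}}]\label{cells}
  ~
  \begin{enumerate}
  \item[(a)] Given finitely many definable subsets of $M^n \times M^m$,
    there is a cell decomposition in which each of them is a union of
    cells.  The projections $p(C)$ of its cells, called the \emph{base
    cells}, form a cell decomposition of $M^n$.
  \item[(b)] If $J$ is the set of free coordinates of a cell $C$, then
    $z \mapsto z_J$ is an open embedding $C \to M^J$.
  \item[(c)] If $A \subseteq M^n$ is definable and non-empty, then
    $\dim \partial A < \dim A$.
  \end{enumerate}
\end{fact}
Let $C \subseteq M^n \times M^m$ be a cell, and let $I \subseteq
\{1,\ldots,m\}$ index its free coordinates in the second factor.
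Applying (b) to both $C$ and $p(C)$, we see that
\begin{equation}\label{param}
  C \to p(C) \times M^I, \quad (x,y) \mapsto (x,y_I),
  \quad \text{is an open embedding.}
\end{equation}
In particular, $p : C \to p(C)$ is an open map.

\begin{lemma}\label{dense}
  If a definable set $Z$ is partitioned into definable sets $Z_1,
  \ldots, Z_r$, then the union of their interiors in $Z$ is dense in
  $Z$.
\end{lemma}
\begin{proof}
  Let $O$ be a non-empty definable open subset of $Z$.  By
  Fact~\ref{cells}(c), each $\partial(O \cap Z_j)$ has dimension less
  than $\dim O$, so some $z \in O$ lies in none of these frontiers.
  Say $z \in Z_i$.  Then $z \notin \overline{O \cap Z_j}$ for $j \neq
  i$, so $z$ is interior to $Z_i$ in $Z$.
\end{proof}

\begin{lemma}\label{open}
  Fix a cell decomposition of $M^n \times M^m$.  Let $X \subseteq M^n$
  be a union of base cells, and let $X_1$ be the union of the
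  interiors in $X$ of these base cells.
  \begin{enumerate}
  \item $X_1$ is dense and open in $X$, and its intersection with any
    base cell is open in $X$.
  \item If $R$ is a union of cells and $W$ is open in $R$, then $X_1
    \cap p(W)$ is open in $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) follows from Lemma~\ref{dense} and the disjointness of the
  base cells.  For (2), let $C \subseteq R$ be one of the cells.  Then
  $p(W \cap C)$ is open in $p(C)$ by (\ref{param}), so $X_1 \cap p(W
  \cap C)$ is open in $X$ by (1).  Take the union over $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\overline{E}$ and $\partial E$ be the closure and frontier of $E$
in $X \times X$.  Fix a cell decomposition of $M^k \times M^k$ in
which $E$ and $\partial E$ are unions of cells.  Then $X = p(E)$ is a
union of base cells.  Let $X_1$ be as in Lemma~\ref{open}, and let
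$\pi : X_1 \to X_1/E$ be the quotient map.

Call a pair $(a,b) \in E \cap (X_1 \times X_1)$ \emph{regular} if it
is an interior point, in $\overline{E}$, of the cell $C$ containing
it.  Since $C \subseteq E$, this means that $a$ and $b$ have definable
open neighborhoods $U, V \subseteq X_1$ such that
\begin{equation}\label{regular}
  \overline{E} \cap (U \times V) = E \cap (U \times V) = C \cap (U \times V).
\end{equation}
The set we want is the definable set
\[
  X' = \{a \in X_1 : (a,b) \text{ is regular for some } b\}.
\]
The next three propositions verify its properties.

\begin{proposition}\label{step1}
  The map $\pi$ is open, and $X'$ is open and dense in $X$.
\end{proposition}
\begin{proof}
  If $O \subseteq X_1$ is open, then $\pi^{-1}(\pi(O)) = X_1 \cap p(E
  \cap (X \times O))$ is open by Lemma~\ref{open}.  So $\pi$ is open.
  The regular pairs form an open subset of $E$, so $X'$ is open by the
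  same lemma.

  Let $O \subseteq X_1$ be open and non-empty.  Then $\overline{E}
  \cap (O \times O)$ is open in $\overline{E}$ and non-empty.  By
  Lemma~\ref{dense}, it contains a non-empty open subset of
  $\overline{E}$ lying in a single cell.  This subset meets $E$, since
  $E$ is dense in $\overline{E}$, and any point of the intersection is
  regular.  Hence $O$ meets $X'$.  So $X'$ is dense in $X_1$, and
  therefore in $X$.
\end{proof}
As $\pi$ is continuous and open, we also have:
\begin{equation}\label{quot}
  \text{for open } O \subseteq X_1, \text{ the restriction }
  \pi : O \to \pi(O) \text{ is a quotient map.}
\end{equation}

\begin{proposition}\label{step2}
  The subspace $\pi(X')$ of $X_1/E$ is Hausdorff.
\end{proposition}
\begin{proof}
  A product $O \times O'$ of open subsets of $X_1$ meets $E$ exactly
  when $\pi(O)$ meets $\pi(O')$.  Since $\pi$ is continuous and open,
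  it follows that for $x, y \in X_1$,
  \[
    (x,y) \in \partial E \iff \pi(x) \text{ and } \pi(y)
    \text{ are distinct and have no disjoint neighborhoods.}
  \]
  In particular, this condition depends only on $\pi(x)$ and $\pi(y)$.

  Let $a \in X'$, and choose $b, U, V$ as in (\ref{regular}).
  Consider
  \[
    N = \{x \in X_1 : (x,y) \in \partial E \text{ for some } y \in V\}.
  \]
  This set is open by Lemma~\ref{open} with $R = \partial E$.  It
  satisfies $N = \pi^{-1}(\pi(N))$ by the previous paragraph, and it
  misses $U$ by (\ref{regular}).  Thus $\pi(N)$ and $\pi(U)$ are
  disjoint open sets.

  Suppose some $\pi(c) \neq \pi(a)$ cannot be separated from $\pi(a) =
  \pi(b)$.  Then $(c,b) \in \partial E$, so $c \in N$.  But then
  $\pi(N)$ and $\pi(U)$ separate $\pi(c)$ from $\pi(a)$, a
  contradiction.
\end{proof}

\begin{proposition}\label{step3}
  If $a \in X'$, then $X_1/E$ is Euclidean at $\pi(a)$.
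\end{proposition}
\begin{proof}
  Choose $b, C, U, V$ as in (\ref{regular}), and let $D$ be the base
  cell containing $b$.  By Lemma~\ref{open}(1), we may assume $U
  \subseteq p(C)$ and $V \subseteq D$.  Let $I$ index the free
  coordinates of $C$ in the second factor, and let $J$ index the free
  coordinates of $D$.  Our chart will be an open subset of the slice
  \[
    S = \{y \in V : y_I = b_I\}.
  \]

  First, $I \subseteq J$.  Indeed, let $i \in I$.  By (\ref{param}), we
  can move $(a,b)$ within $C \cap (U \times V)$ by changing the
  coordinate $y_i$ and fixing the other free coordinates.  This leaves
  $y_1, \ldots, y_{i-1}$ unchanged.  As $V \subseteq D$, the
  coordinate $y_i$ is not a function of the preceding ones on $D$, so
  $i \in J$.  Now $y \mapsto y_J$ is an open embedding of $V$ by
  Fact~\ref{cells}(b), and therefore $y \mapsto y_{J \setminus I}$ is
  an open embedding $S \to M^{J \setminus I}$.

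  Next, (\ref{param}) maps $C \cap (U \times V)$ homeomorphically onto
  an open subset of $p(C) \times M^I$ containing $(a,b_I)$.  Shrink
  $U$ so that this subset contains $U \times \{b_I\}$.  Then for each
  $x \in U$ there is exactly one $s(x) \in S$ with $(x,s(x)) \in C$,
  and $s : U \to S$ is continuous.  By (\ref{regular}), $s(x)$ is the
  unique point of $S$ equivalent to $x$.

  Let $T = S \cap \pi^{-1}(\pi(U))$, an open subset of $S$.  We have
  just shown that the definable continuous map $\pi : T \to \pi(U)$ is
  a bijection, whose inverse $\sigma$ satisfies $\sigma \circ \pi = s$
  on $U$.  By (\ref{quot}), $\sigma$ is continuous.  So the open
  neighborhood $\pi(U)$ of $\pi(a)$ is definably homeomorphic to $T$,
  and hence to an open subset of $M^{J \setminus I}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
  Condition~\ref{c1} is part of Proposition~\ref{step1}.  It gives
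  $X_0 \subseteq \partial X'$, so Condition~\ref{c2} follows from
  Fact~\ref{cells}(c).  By (\ref{quot}), for every open $X'' \subseteq
  X'$ the quotient space $X''/E$ is the open subspace $\pi(X'')$ of
  $X_1/E$.  This proves Condition~\ref{c4}.  It also shows that $X'/E
  = \pi(X')$ is Hausdorff and locally Euclidean, by
  Propositions~\ref{step2} and \ref{step3}.  Finally, as $B$ ranges
  over the open boxes of $M^k$, the sets $\pi(B \cap X')$ form a
  definable basis for $X'/E$.
\end{proof}

\section{Tameness of admissible topologies}\label{sec:tame}
We now prove Theorem~\ref{tame}.  The arguments for (\ref{t1}),
(\ref{t2}), (\ref{t3}a), and (\ref{t3}b) are those of
\cite[\S4]{johnson}, included for completeness.  The arguments for
(\ref{t3}c) and (\ref{t4}) replace proofs that used generic points.

Call a map $f : X \to Y$ witnessing admissibility a
\emph{presentation} of $Y$.  If $D \subseteq Y$ is definable, then
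$f^{-1}(D) \to D$ is a presentation of the subspace $D$, because $f(O
\cap f^{-1}(D)) = f(O) \cap D$ for all $O \subseteq X$.

For part (\ref{t3}) we need the basic properties of dimension on
interpretable sets (see \cite[\S2]{padic}).  It extends o-minimal
dimension, and the dimension of a finite union is the maximum of the
dimensions.  If all fibers of a definable surjection $A \to B$ have
dimension $r$, then $\dim A = \dim B + r$.

\begin{proof}[Proof (of Theorem~\ref{tame})]
  (\ref{t1}) Write $Y = X/E$ and induct on $\dim X$, the empty case
  being trivial.  Take $X'$ as in Theorem~\ref{main}.  The map $X' \to
  X'/E$ is open by Condition~\ref{c4}, so $X'/E$ is admissible and
  locally Euclidean.  The rest of $Y$ is a quotient of a definable
  subset of $X_0$, so induction applies to it.  Give $Y$ the disjoint
  union topology.  To present it, place the domains of the two
  presentations in disjoint hyperplanes $x_1 = c$ and $x_1 = c'$ of a
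  common $M^n$.

  \medskip
  (\ref{t2}) For a presentation $f : X \to Y$, the sets $f(B \cap X)$
  with $B$ an open box form a definable basis.

  \medskip
  (\ref{t3}) Let $f : X \to D$ be a presentation.  Cells are definably
  connected, so the images of the cells in a decomposition of $X$
  cover $D$ by finitely many definably connected sets.  This gives
  (a).

  For (c), let $D_r$ be the definable set of points of $D$ whose fiber
  has dimension $r$.  Choose $r$ with $\dim D_r = \dim D$, a cell $C
  \subseteq f^{-1}(D_r)$ of dimension $\dim D + r$, and a point $q \in
  f(C)$.  If $N$ is a definable neighborhood of $q$, then $f^{-1}(N
  \cap D_r)$ contains a non-empty open subset of $C$, so it has
  dimension $\dim D + r$.  Hence $\dim(N \cap D_r) = \dim D$, and (c)
  follows.

  For (b), we may assume $\partial D \neq \emptyset$.  Apply (c) to
  $\partial D$, and let $N$ be a Euclidean chart around the resulting
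  point.  By Fact~\ref{cells}(c) in this chart,
  \[
    \dim \partial D = \dim(N \cap \partial D) < \dim(N \cap D) \le \dim D.
  \]

  \medskip
  (\ref{t4}) Take presentations $f : X \to Y$ and $h : Z \to Y'$, and
  a cell decomposition in which
  \[
    R = \{(x,z) \in X \times Z : g(f(x)) = h(z)\}
  \]
  is a union of cells.  Then $X = p(R)$ is a union of base cells; let
  $X_1$ be as in Lemma~\ref{open}.  For open $O \subseteq Y'$, the set
  \[
    X_1 \cap (g \circ f)^{-1}(O) = X_1 \cap p\bigl(R \cap (X \times h^{-1}(O))\bigr)
  \]
  is open by that lemma.  So $g \circ f$ is continuous on $X_1$.
  Since $f$ is a continuous open surjection, $f(X_1)$ is dense and
  open in $Y$, and $g$ is continuous on it.

  The complement $F = Y \setminus f(X_1)$ is closed and definable.  It
  has a presentation with domain $f^{-1}(F) \subseteq \partial X_1$,
  which has dimension less than $\dim X$ unless $X$ is empty.
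  Induction on $\dim X$ now gives the required partition.
\end{proof}

Local Euclideanity was used only in (\ref{t3}b).  The remaining half
of Johnson's question, which we do not settle, is therefore the
following.
\begin{question}
  Does $\dim \partial D < \dim D$ hold for every non-empty definable
  subset $D$ of an arbitrary admissible space?
\end{question}

\end{document}
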